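\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Stable Reduction of Dynatomic Curves\\ at Primes Dividing the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynatomic curve $X_1(n)$ parametrizes points of period $n$ of the polynomials $z^d+c$. We decide, for all $d$ and $n$ and every prime $p\mid d$, whether it has potentially good reduction at $p$. In genus at least $2$ this happens exactly when $d=p$, $n$ is prime, and $p$ is a primitive root modulo $n$. For $d=p$ and every $n$ prime to $p$ we give the stable model. Its components are the curves of Carlitz cyclotomic function fields, up to a tame base change. In particular, the quadratic dynatomic curves of odd period $n\ge5$ have stable reduction over $\mathbb{Q}_2$.
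\end{abstract}

\section{Introduction}

Let $d\ge2$ and $n\ge2$ be integers, and put $f(z)=z^d+c$. The pairs $(z,c)$ for which $z$ has exact period $n$ under $f$ form an irreducible curve over $\mathbb{Q}$. Its smooth projective model $X_1(n)$ is called the \emph{dynatomic curve}. If its genus is at least $2$, then by \cite{DM} it has a unique stable model over a finite extension of $\Qp$, for each prime $p$. The special fiber of this model is the \emph{stable reduction}. We say that the curve has \emph{potentially good reduction} if that fiber is smooth.

The reduction of dynatomic curves was studied by Morton \cite{M1} and by Doyle, Krieger, Obus, Pries, Rubinstein-Salzedo and West \cite{D}. Their criteria for good reduction rest on the branch locus of the map to the $c$-line, and concern primes not dividing $d$. At a prime dividing $d$, all the branch points specialize to $c=\infty$. For $d=p$, the usual affine equation reduces to a disjoint union of lines, so it shows none of the genus. Apart from the case $n=2$, where the curve is a tame cyclic cover of the line, we know of earlier results at these primes only for individual curves with $d=p=2$. The curve $X_1(4)$ is an elliptic modular curve of level $16$ \cite{M2}. The quotient $X_0(n)$ of $X_1(n)$ by $(z,c)\mapsto(f(z),c)$ was analyzed for $n=5$ by Flynn, Poonen and Schaefer \cite{FPS}, and for $n=6$ by Stoll \cite{S}.

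We settle the question of good reduction at all primes dividing the degree. Suppose that $p\mid d$ and that $X_1(n)$ has genus at least $2$. Theorem \ref{good} says:
\begin{quote}\itshape
$X_1(n)$ has potentially good reduction at $p$ if and only if $d=p$, $n$ is prime, and $p$ is a primitive root modulo $n$.
\end{quote}
For $z^2+c$ at the prime $2$, these periods are $n=5,11,13,19,29,\dots$. Thus there are infinitely many of them if and only if $2$ is a primitive root modulo infinitely many primes, as Artin conjectured.

Let us describe the stable reduction for $d=p$. We work over $K=\Qp(\pi)$, where $\pi^{p-1}=p$, with the coordinates $w=\pi z$ and $y=f(z)-z$. The dynamics then reduces modulo $\pi$ to
\[
(w,y)\longmapsto(w,\ y^p+w^{p-1}y).
\]
This is multiplication by $T=w^{p-1}$ in the Carlitz module over $\Fp[T]$. Hence periodic points reduce to Carlitz torsion points. For a monic $b\in\Fp[T]$, let $D_b$ be the smooth projective curve, over the $w$-line, of torsion points of exact order $b$. Let $S_n$ be the set of monic $b$ for which $T$ has order $n$ modulo $(T-1)b$. When $p\nmid n$ and the genus is at least $2$, we prove the following in Theorem \ref{main}.
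\begin{itemize}
\item $X_1(n)$ has stable reduction over $K$.
\item The irreducible components are the smooth curves $D_b$, $b\in S_n$.
\item If $b,bP\in S_n$ with $P$ irreducible, then $D_b$ and $D_{bP}$ cross at exactly $(p-1)\deg P\cdot\#(\Fp[T]/b)^\times$ geometric points. No other components meet.
\end{itemize}
Table 1 lists the first cases, and Figure 1 shows one dual graph.

\begin{center}
{\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline $(p,n)$ & genera of components & nodes & toric rank & genus of $X_1(n)$\\
\hline $(2,5)$ & $14$ & $0$ & $0$ & $14$\\
\hline $(2,7)$ & $3,\ 3,\ 78$ & $42$ & $40$ & $124$\\
\hline $(2,9)$ & $124,\ 496$ & $126$ & $125$ & $745$\\
\hline $(2,11)$ & $4088$ & $0$ & $0$ & $4088$\\
\hline $(3,4)$ & $7,\ 21$ & $16$ & $15$ & $43$\\
\hline
\end{tabular}}

\medskip
Table 1: Stable reductions for $z^p+c$
\end{center}
\[
\xymatrix@C=3pc{D_{T^3+T+1}\ar@{-}[r]^-{21}&D_{(T^7-1)/(T-1)}\ar@{-}[r]^-{21}&D_{T^3+T^2+1}}
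\]
\begin{center}
Figure 1: The dual graph for $(p,n)=(2,7)$, with edge multiplicities
\end{center}

We do not determine the whole stable reduction when $p\mid n$ or $d>p$. In these cases we find enough of it to exclude good reduction. For $d=p$ and arbitrary $n$, the curves $D_b$ still account for all but a proportion $O(\log n/n)$ of the genus (Proposition \ref{most}).

The circle $|w|=1$, on which $v(c)=-p/(p-1)$, is already known as a threshold for the ramification of iterated preimages, by work of Anderson, Hamblen, Poonen and Walton \cite{AHPW}. The rescaling by $\pi$ is the familiar one that degenerates Kummer theory to Artin--Schreier theory \cite{SOS}.

Section 2 collects the results that we quote. In Section 3 we construct a model for $d=p$ and find its components. In Section 4 we prove that it is stable when $p\nmid n$. Section 5 treats good reduction for arbitrary $d$ and $n$.

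\begin{notation}
We write $v$ for the valuation with $v(p)=1$. We fix $\pi$ with $\pi^{p-1}=p$, and put $K=\Qp(\pi)$ and $\cO=\mathbb{Z}_p[\pi]$. For $p=2$ we have $K=\mathbb{Q}_2$. A bar over a polynomial denotes its reduction. We put
\[
A=\Fp[T],\qquad a_m=1+T+\dots+T^{m-1}.
\]
Divisors in $A$ are taken monic, and $P$ denotes a monic irreducible polynomial. We put $|P|=p^{\deg P}$ and $N(b)=\#(A/b)^\times$. Since $b\mid a_m$ if and only if $(T-1)b\mid T^m-1$, the set of divisors of $a_n$ is the disjoint union of the sets $S_m$ for $m\mid n$. Euler's function is $\phi$, and $g(X)$ is the geometric genus of a curve $X$.
\end{notation}

\section{Preliminaries}

\subsection{Dynatomic curves}

Put $z_i=f^i(z)$ and $G_m=z_m-z$. There are polynomials $\Phi_m\in\mathbb{Z}[z,c]$, monic in $c$, with
\begin{equation}\label{factor}
G_n=\prod_{m\mid n}\Phi_m .
\end{equation}
Let $Y_1(n)$ be the affine curve $\Phi_n=0$, and put $\nu(n)=\sum_{m\mid n}\mu(n/m)d^m$.

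\begin{theorem}[\cite{B}, \cite{M1}, \cite{GO}]\label{known}
In characteristic zero, $Y_1(n)$ is smooth and geometrically irreducible. The genus $g$ of its smooth completion $X_1(n)$ satisfies
\begin{equation}\label{genus}
d\,(2g-2)=(nd-n-d-1)\,\nu(n)-(d-1)\sum_{m\mid n,\ m<n}\phi(n/m)\,m\,\nu(m).
\end{equation}
\end{theorem}

\subsection{The Carlitz module}

The Carlitz module is the $\Fp$-algebra homomorphism $b\mapsto C_b$, from $A$ to the additive polynomials in $A[y]$ under composition, for which $C_T(y)=Ty+y^p$. We use the following facts, for monic $b$. See \cite{H} and \cite[Chapter 12]{R}.
\begin{enumerate}
\item[(C1)] We have $\partial C_b/\partial y=b$, and the roots of $C_b$ form an $A$-module isomorphic to $A/b$. Its generators are the roots of a monic polynomial $\Psi_b(T,y)\in A[y]$ of degree $N(b)$. Thus $C_b=\prod_{b'\mid b}\Psi_{b'}$ and $\Psi_1=y$.
\item[(C2)] The polynomial $\Psi_b$ is irreducible over $\Fb(T)$. A root generates a Galois extension $k_b$ of $\Fp(T)$ with group $(A/b)^\times$. The integral closure of $A$ in $k_b$ is $A[y]/(\Psi_b)$.
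\item[(C3)] We have $\Psi_P\equiv y^{|P|-1}\pmod P$ and $\Psi_P(T,0)=P$.
\item[(C4)] The field $k_b$ is unramified at the finite primes not dividing $b$, and its ramification index at $\infty$ divides $p-1$. If $P^r\,\|\,b$ with $r\ge1$, the exponent of the different above $P$, divided by the ramification index, equals $r-1/(|P|-1)$.
\end{enumerate}
We put
\[
\kappa(b)=\sum_{P^r\|b,\ r\ge1}\Bigl(r-\frac1{|P|-1}\Bigr)\deg P .
\]

\begin{lemma}\label{Db}
Assume $b(0)\ne0$. The affine curve $\Psi_b(w^{p-1},y)=0$ over $\Fp$ is smooth and geometrically irreducible. Its smooth completion $D_b$ satisfies
\[
2g(D_b)-2=N(b)\bigl((p-1)\kappa(b)-2\bigr).
\]
\end{lemma}

\begin{proof}
Where $w\ne0$, the curve is \'etale over $\Spec A[y]/(\Psi_b)$, which is smooth by (C2). Where $w=0$, it is \'etale over the $w$-line, because $b(0)\ne0$.

The extension $\Fb(w)/\Fb(T)$ is totally ramified at $T=0$, while $k_b$ is unramified there. So these extensions are linearly disjoint over $\Fb(T)$, and the curve is geometrically irreducible.

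By (C4) and Abhyankar's lemma, $D_b$ is unramified over $w=\infty$. Each $P\mid b$ gives $(p-1)\deg P$ geometric points of the $w$-line, and $w\mapsto w^{p-1}$ is \'etale at them. The genus now follows from (C4) and the Riemann--Hurwitz formula.
\end{proof}

\begin{lemma}\label{kappa}
For $n\ge3$ we have $1\le\kappa(a_n)<n-1$. Moreover $(p-1)\kappa(a_n)\ge2$, unless $(p,n)=(2,3)$.
\end{lemma}

\begin{proof}
The upper bound is clear. For $p\ge3$ we have $r-1/(|P|-1)\ge r(p-2)/(p-1)$. Hence $(p-1)\kappa(a_n)\ge(p-2)(n-1)$, which gives both lower bounds.

For $p=2$, the only possible linear factor of $a_n$ is $T+1$. If it has multiplicity $r\ge1$, it contributes $r-1$. Any other factor $P^r$ contributes at least $\frac23r\deg P$. Hence $\kappa(a_n)\ge\frac23(n-2)\ge2$ for $n\ge5$. Finally $\kappa(a_4)=2$ and $\kappa(a_3)=4/3$.
\end{proof}

\subsection{Detecting components of the stable reduction}

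The following lemma is standard.

\begin{lemma}\label{detect}
Let $L/\Qp$ be finite. Let $F$ be an absolutely irreducible polynomial in two variables with coefficients in $\cO_L$, and assume $\overline F\ne0$. Suppose that the smooth projective model $X$ of $F=0$ has genus at least $2$. Let $Q$ be a simple irreducible factor of $\overline F$ over $\Fb$, defining a curve $D$ with $g(D)>0$.

Then $D$ is birational to a component of the stable reduction of $X$, and different factors give different components. In particular, if $g(D)<g(X)$, then $X$ does not have potentially good reduction.
\end{lemma}

\begin{proof}
Enlarge $L$ so that $X$ has stable reduction and $Q$ is defined over the residue field. Consider the local ring of the $\cO_L$-scheme $F=0$ at the generic point of $D$. Since $Q$ is a simple factor, its maximal ideal is generated by a uniformizer of $L$. So it is a discrete valuation ring of $L(X)$, and its residue field is the function field of $D$.

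If its center on the minimal regular model were a closed point, it would belong to an exceptional curve of a sequence of blow-ups of points \cite[Chapters 8 and 9]{L}. This would force $g(D)=0$. Hence its center is a component of positive genus, and such a component is not contracted in the stable model. Different factors give different valuations.
\end{proof}

\section{A model of $X_1(n)$ for $d=p$}

In this section $d=p$, and $n\ge2$ is arbitrary.

\subsection{Change of variables}

Put $w=\pi z$ and $y=z^p-z+c$. Then $K[z,c]=K[w,y]$. Define
\begin{equation}\label{H}
H(w,Y)=(z+Y)^p-z^p
=Y^p+w^{p-1}Y+\sum_{j=2}^{p-1}\frac1p\binom pj\pi^{j-1}w^{p-j}Y^j .
\end{equation}
This is a homogeneous polynomial of degree $p$ with coefficients in $\cO$. From $z_{i+1}-z_1=z_i^p-z^p$ we obtain
\begin{equation}\label{rec}
G_1=y,\qquad G_{i+1}=H(w,G_i)+y .
\end{equation}

\begin{lemma}\label{red}
The polynomials $G_m$ and $\Phi_m$ lie in $\cO[w,y]$ and are monic in $y$. With $T=w^{p-1}$, we have
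\[
\overline G_m=C_{a_m}(y),\qquad \overline\Phi_m=\prod_{b\in S_m}\Psi_b(w^{p-1},y).
\]
\end{lemma}

\begin{proof}
We have $\overline H(w,Y)=C_T(Y)$ and $a_{i+1}=Ta_i+1$. So the assertions on $G_m$ follow from \eqref{rec} by induction. The polynomial $\Phi_m$ is a factor of $G_m$ and is monic in $y$. As $\cO[w]$ is integrally closed, $\Phi_m\in\cO[w,y]$. The last formula follows from \eqref{factor} and (C1) by M\"obius inversion.
\end{proof}

\subsection{Compactification}

With the convention $y_n=s_n=0$, we define
\begin{align*}
R&=\cO[w,y_1,\dots,y_{n-1}]\big/\bigl(H(w,y_i)-(y_{i+1}-y_1)\bigr)_{1\le i\le n-1},\\
R'&=\cO[u,s_1,\dots,s_{n-1}]\big/\bigl(H(1,s_i)-u^{p-1}(s_{i+1}-s_1)\bigr)_{1\le i\le n-1}.
\end{align*}
The $i$-th relation of $R$ is $y_i^p$ plus terms of smaller total degree in the $y_j$. Hence $R$ is free of rank $p^{n-1}$ over $\cO[w]$. For the same reason, $R'$ is free of rank $p^{n-1}$ over $\cO[u]$. Since $H$ is homogeneous, the substitution $u=1/w$, $s_i=y_i/w$ glues $\Spec R$ and $\Spec R'$ to a finite flat cover
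\[
\cP_n\longrightarrow\mathbb{P}^1_{\cO}.
\]
Putting $y=y_1$ and eliminating the other $y_i$, we find $R=\cO[w,y]/(G_n)$ by \eqref{rec}. Let $\cX_n$ be the schematic closure of $Y_1(n)_K$ in $\cP_n$.

\begin{proposition}\label{model}
The scheme $\cX_n$ is a flat projective model of $X_1(n)_K$. Its special fiber is geometrically reduced, and its irreducible components are the smooth curves $D_b$, $b\in S_n$. They do not meet above $w=\infty$.
\end{proposition}

\begin{proof}
Flatness and projectivity hold by construction. The ring $\cO[w,y]/(\Phi_n)$ is flat over $\cO$, so its spectrum is the part of $\cX_n$ above the affine $w$-line.

Modulo $(\pi,u)$, the relations of $R'$ become $s_i^p+s_i=0$. Their Jacobian matrix is the identity. So the locus $V\subset\cP_n$ where the cover is \'etale contains all points above $\pi=u=0$. The cover is finite and $V$ is open, so $V$ contains all points above $u=0$. As $V$ is regular, its irreducible components are disjoint. Therefore $\cX_n\cap V$, which is a union of such components, is open in $V$. Thus $\cX_n$ is smooth over $\cO$ at every point above $w=\infty$.

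The assertion on the generic fiber now follows from Theorem \ref{known}. The assertions on the special fiber follow from Lemmas \ref{red} and \ref{Db}.
\end{proof}

\section{Stable reduction of $X_1(n)$ for $d=p$}

\subsection{Singular points of the special fiber}

\begin{proposition}\label{nodes}
Assume $p\nmid n$. All singular points of the curve $\overline G_n=0$ over $\Fb$ are ordinary double points. Each lies on two components $D_b$ and $D_{bP}$ with $bP\mid a_n$. Each such pair meets in exactly $(p-1)\deg P\cdot N(b)$ points.
\end{proposition}

\begin{proof}
Put $a=a_n$. This polynomial is squarefree, and $a(0)=1$. For $b\mid a$, let $C[b]$ be the kernel of $C_b$, viewed as a finite flat scheme of $A$-modules over the affine $w$-line. Our curve is $C[a]$. By (C1), it is \'etale over the line wherever $a(w^{p-1})\ne0$.

Let $\omega\in\Fb$ satisfy $P(\omega^{p-1})=0$, where $P\mid a$. For each $P$ there are $(p-1)\deg P$ such points $\omega$. Put $t=w-\omega$ and $a'=a/P$. Since $P$ and $a'$ are coprime, we have
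\[
C[a]=C[P]\times C[a']
\]
over the line. Over $\Fb[[t]]$, the second factor is \'etale, hence constant, with module of sections isomorphic to $A/a'$. So $C[a]$ becomes a disjoint union of copies of $C[P]$, indexed by the elements of $A/a'$.

By (C3), over $\Fb[[t]]$ we have
\[
C[P]=\Spec\Fb[[t,y]]\big/\bigl(y\,\Psi_P(w^{p-1},y)\bigr).
\]
The value of $\Psi_P$ at $y=0$ is $P(w^{p-1})$. It has a simple zero at $\omega$, because $P$ is separable and $\omega\ne0$. Hence $y$ and $\Psi_P$ form a regular system of parameters of $\Fb[[t,y]]$, and $C[P]$ has an ordinary double point.

Consider the copy indexed by an element of $A/a'$ with annihilator $(b)$. The generic point of the branch $y=0$ has annihilator $(b)$, and that of the other branch has annihilator $(bP)$. So the two branches lie on $D_b$ and $D_{bP}$. There are $N(b)$ elements with annihilator $(b)$, which gives the count.
\end{proof}

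\subsection{The stable model}

\begin{theorem}\label{main}
Let $d=p$ and $p\nmid n$, and assume $g(X_1(n))\ge2$. Then $\cX_n$ is the stable model of $X_1(n)$ over $\cO$. The components of its special fiber are the smooth curves $D_b$, $b\in S_n$, whose genera are given by Lemma \ref{Db}. Its geometric dual graph has $(p-1)\deg P\cdot N(b)$ edges between $b$ and $bP$, for each $b\in S_n$ and each $P\mid a_n/b$, and has no other edges.
\end{theorem}

\begin{proof}
If $b\in S_n$ and $bP\mid a_n$, then $bP\in S_n$. So Propositions \ref{model} and \ref{nodes} show that $\cX_n$ is semistable, with the stated components and dual graph.

If $S_n$ has one element, then $\cX_n$ is smooth. Otherwise every component meets another one. Elements $b\in S_n$ are nonconstant, since $n\ge2$. For $p\ge3$ this gives $(p-1)N(b)\ge4$. For $p=2$, the polynomial $a_n$ has no linear factor, so $\deg P\cdot N(b)\ge6$. Thus every component contains at least four nodes, and $\cX_n$ is stable.
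\end{proof}

\begin{corollary}\label{cor}
Keep the assumptions of Theorem \ref{main}.
\begin{enumerate}
\item The toric rank of the Jacobian of $X_1(n)$ over $K$ is
\[
1-\#S_n+(p-1)\sum_{b\in S_n}N(b)\,(n-1-\deg b).
\]
For $p=2$, this is the exponent of $2$ in its conductor over $\mathbb{Q}$.
\item The model $\cX_n$ is smooth if and only if $n$ is prime and $p$ is a primitive root modulo $n$. Otherwise the toric rank is positive.
\item The field $K\Qp^{\mathrm{nr}}$ is the smallest extension of $\Qp^{\mathrm{nr}}$ over which $X_1(n)$ has stable reduction.
\item The curve $X_0(n)$ has a semistable model over $\cO$ whose components are birational to the quotients $D_b/\langle T\rangle$, $b\in S_n$, where $T$ acts through $(A/b)^\times$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The displayed number is the first Betti number of the dual graph, because $a_n/b$ is squarefree of degree $n-1-\deg b$. For a semistable abelian variety, the conductor exponent equals the toric rank.

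2. If $n$ is composite, then $S_n$ contains both $a_n$ and the reduction of the $n$-th cyclotomic polynomial, and these are different. If $n$ is prime, then $S_n$ consists of all nonconstant divisors of $a_n$, and $a_n$ is irreducible exactly when $p$ is a primitive root modulo $n$. Whenever $\#S_n\ge2$, the dual graph has multiple edges, hence cycles.

3. The automorphism $\pi\mapsto\zeta\pi$ of $K$, where $\zeta^{p-1}=1$, fixes $z$ and $c$. So it acts on the special fiber by $(w,y)\mapsto(\bar\zeta w,y)$. Thus the inertia group of $K/\Qp$ acts faithfully on the stable reduction. If the stable model descended to a smaller field, a nontrivial subgroup would act trivially.

4. The automorphism $(z,c)\mapsto(f(z),c)$ extends to the stable model. In our coordinates it is $(w,y)\mapsto(w+\pi y,H(w,y))$, which reduces to $(w,y)\mapsto(w,C_T(y))$. The quotient of a semistable model by a finite group is semistable \cite[Proposition 10.3.48]{L}. Its formation commutes with reduction, since $p\nmid n$.
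\end{proof}

\subsection{Genus calculation}

The entries of Table 1 come from Lemma \ref{Db} and Theorem \ref{main}, except for the last column, which comes from \eqref{genus}. This gives an independent check. For example, let $(p,n)=(2,7)$. For the two cubic factors $b$ of $a_7$ we have $2g(D_b)-2=7(\frac{18}7-2)=4$. For $b=a_7$ we have $2g(D_b)-2=49(\frac{36}7-2)=154$. The dual graph has $3$ vertices and $42$ edges. The total is
\[
3+3+78+(42-3+1)=124,
\]
while \eqref{genus} reads $2(2g-2)=4\cdot126-12$, that is, $g=124$.

In the next statement $n$ may be divisible by $p$.

\begin{proposition}\label{most}
Let $d=p$ and $g=g(X_1(n))\ge2$. The curves $D_b$ of positive genus, for $b\in S_n$, are birational to distinct components of the stable reduction. For fixed $p$,
\[
\sum_{b\in S_n}g(D_b)=\Bigl(1-O\Bigl(\frac{\log n}n\Bigr)\Bigr)g .
\]
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{red} and \ref{detect}. It shows that the sum is at most $g$.

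Put $a=a_n$ and $\beta=\sum_{P\mid a}\deg P/(|P|-1)$. The $P$ of any one degree contribute at most $2$ to $\beta$. The $P$ with $|P|>n$ contribute at most $1$ in total. Hence $\beta=O(\log n)$.

Now $N(b)$ is the number of $x\in A/a$ with $\gcd(x,a)=a/b$. For $P^j\mid a$, the proportion of $x$ divisible by $P^j$ is $|P|^{-j}$. Therefore $\sum_{b\mid a}N(b)\deg(a/b)\le p^{n-1}\beta$. Since $\kappa(b)\ge\deg b-\beta$, we get
\[
\sum_{b\mid a}N(b)\kappa(b)\ge p^{n-1}(n-1-2\beta).
\]
The divisors $b\notin S_n$ contribute $O(np^{n/2})$. By Lemma \ref{Db},
\[
2\sum_{b\in S_n}g(D_b)\ge(p-1)p^{n-1}\bigl(n-O(\log n)\bigr).
\]
On the other hand, $2g-2\le(p-1)p^{n-1}n$ by \eqref{genus}.
\end{proof}

\subsection{Intersection data}

At a geometric node, $\cX_n$ has a local equation $XY=\pi^e$ with $e\ge1$. We do not have a closed formula for the thickness $e$. For odd $p$, the nodes with $e=1$ are recognized as follows.

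\begin{proposition}
In Theorem \ref{main}, assume that $p$ is odd. Let $(w,y)=(\omega,\eta)$ be a node, and put $\theta=\omega^{p-1}$ and $\eta_i=\overline G_i(\omega,\eta)$. Then $e=1$ if and only if $\sum_{i=1}^{n-1}\theta^{-i}\eta_i^2\ne0$.
\end{proposition}

\begin{proof}
By Proposition \ref{nodes}, no further component of $\overline G_n=0$ passes through the node. So $G_n$ is a local equation of $\cX_n$. The partial derivatives of $\overline G_n$ vanish at the node. Hence $e=1$ if and only if $G_n(\omega,\eta)\ne0$ in $\cO^{\mathrm{nr}}/\pi^2=\Fb[\pi]/(\pi^2)$.

In this ring, \eqref{H} becomes $H=Y^p+w^{p-1}Y-\frac\pi2w^{p-2}Y^2$. Write $G_i(\omega,\eta)=\eta_i+\pi\epsilon_i$. By \eqref{rec}, we have $\epsilon_1=0$ and $\epsilon_{i+1}=\theta\epsilon_i-\frac12\omega^{p-2}\eta_i^2$. Since $\eta_n=0$, we obtain
\[
G_n(\omega,\eta)=-\frac\pi2\,\omega^{p-2}\sum_{i=1}^{n-1}\theta^{n-1-i}\eta_i^2 .\qedhere
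\]
\end{proof}

\section{Good reduction at primes dividing $d$}

Throughout this section we assume that $p\mid d$ and $g=g(X_1(n))\ge2$.

\subsection{The case $d=p$ and $p\mid n$}

\begin{proposition}\label{wild}
If $d=p$ and $p\mid n$, then $X_1(n)$ does not have potentially good reduction at $p$.
\end{proposition}

\begin{proof}
The case $p=n=2$ has genus $0$, so $n\ge3$. Put $a=a_n$. Then $a\in S_n$, and $g(D_a)>0$ by Lemmas \ref{Db} and \ref{kappa}. By Lemma \ref{detect}, it suffices to prove $g(D_a)<g$.

Write $a=(T-1)^ra'$ with $a'(1)\ne0$. We have $r\ge1$, because $p\mid n$. Put $b=a/(T-1)$. The order of $T$ modulo $(T-1)b=a$ divides $n$ and is at least $\deg a=n-1$. Hence $b\in S_n$.

At $T=1$ we have $C_{T-1}(y)=y^p$. By (C1) and M\"obius inversion, this gives
\[
\Psi_{(T-1)^ja'}(1,y)=\Psi_{a'}(1,y)^{N((T-1)^j)}\qquad(j\ge0).
\]
The polynomial $\Psi_{a'}(1,y)$ is separable. So $D_a$ and $D_b$ have $N(a')$ common points above each $w\in\Fp^\times$. This gives at least two common points, unless $p=2$ and $a'=1$. In that case $r=n-1\ge3$, and both $\Psi_a$ and $\Psi_b$ lie in the ideal $(w-1,y^2)$. So in all cases the scheme $D_a\cap D_b$ has length $l\ge2$.

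The special fiber of $\cX_n$ is reduced and connected, of arithmetic genus $g$. The group $H^1$ of its structure sheaf surjects onto that of $D_a\cup D_b$. Therefore $g\ge g(D_a)+g(D_b)+l-1>g(D_a)$.
\end{proof}

\subsection{The case $d>p$}

Here $d\ge2p\ge4$. We look for a component on the circle $|dz^{d-1}|=1$.

\begin{proposition}\label{big}
If $d>p$ and $n\ge3$, then $X_1(n)$ does not have potentially good reduction at $p$.
\end{proposition}

\begin{proof}
Choose a finite extension $L/K$ containing an element $\varpi$ with $\varpi^{d-1}=d$. Put
\[
w=\varpi z,\qquad T=w^{d-1},\qquad z_i=z(1+\pi s_i),\qquad s=s_1 .
\]
Then $(w,s)$ are coordinates on the part $z\ne0$ of the $(z,c)$-plane, and $c=z+\pi zs-z^d$. The relation $z_{i+1}-z_1=z_i^d-z^d$ becomes
\[
s_{i+1}=T\,h(s_i)+s,\qquad
h(Y)=\frac{(1+\pi Y)^d-1}{d\pi}=\sum_{j=1}^d\binom{d-1}{j-1}\frac{\pi^{j-1}}jY^j .
\]
We have $v(\pi^{j-1}/j)\ge0$, with equality only for $j=1$ and $j=p$. Also $\binom{d-1}{p-1}\equiv1\pmod p$. Hence $h$ is integral and $\overline h=Y+Y^p$.

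Let $b\mapsto\rho_b$ be the action of $A$ by additive polynomials with $\rho_T(Y)=T(Y+Y^p)$. By induction, $s_m\in\cO_L[w,s]$ and $\overline s_m=\rho_{a_m}(s)$. By \eqref{factor},
\[
s_m=s\prod_{k\mid m,\ k>1}\Phi_k .
\]
Since the Gauss norm is multiplicative, it follows that $\Phi_n\in\cO_L[w,s]$ and $\overline\Phi_n\ne0$. At $w=0$ we have $s_m=s$, so $w$ does not divide $\Phi_n$. Thus $\Phi_n$ is absolutely irreducible as a polynomial in $w$ and $s$.

Choose $\gamma$ with $\gamma^{p-1}=T$. Then $\gamma\rho_T(Y)=C_T(\gamma Y)$. So the roots of $\rho_{a_n}$ are those of $C_{a_n}$ divided by $\gamma$. They are simple, and they form a module isomorphic to $A/a_n$. A generator $\xi$ of this module is not killed by $a_m$ for $m<n$. Hence $\xi$ is a simple root of $\overline\Phi_n$. Let $D$ be the smooth projective curve with function field $\Fb(w,\xi)$. By Lemma \ref{detect}, it suffices to prove $0<g(D)<g$.

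The cover $D\to\mathbb{P}^1$ is Galois, of some degree $M\le p^{n-1}$. At a point $w\ne0,\infty$, the map $w\mapsto T$ is \'etale and $\gamma$ lies in the completed local field. So the local extension there is the one given by $k_{a_n}$. At $w=0$ and $w=\infty$ the cover is tame, by (C4). The Riemann--Hurwitz formula gives
\[
2g(D)-2=M\bigl((d-1)\kappa(a_n)-2+\tau\bigr),\qquad0\le\tau<2,
\]
where $\tau$ accounts for $w=0$ and $w=\infty$. Put $E=(d-1)(n-1)\ge6$. By Lemma \ref{kappa},
\[
0<2g(D)-2<Ep^{n-1}.
\]

It remains to bound $g$ from below. The proper divisors of $n$ are at most $n-2$, and $d\ge4$. So
\[
d^n-\nu(n)=\sum_{m\mid n,\ m<n}\nu(m)\le\frac43d^{n-2}\le\frac{d^n}{12}.
\]
In \eqref{genus} we have $nd-n-d-1=E-2\ge\frac23E$ and $\phi(n/m)m\le n-1$. Therefore
\[
2g-2\ge Ed^{n-1}\Bigl(\frac23\cdot\frac{11}{12}-\frac1{12}\Bigr)>\frac12Ed^{n-1}>Ep^{n-1}.
\]
Hence $0<g(D)<g$.
\end{proof}

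\begin{proposition}\label{two}
If $d>p$ and $n=2$, then $X_1(n)$ does not have potentially good reduction at $p$.
\end{proposition}

\begin{proof}
With $t=z_1/z$, the curve has the equation
\[
z^{d-1}\,\frac{t^d-1}{t-1}=-1 .
\]
It is a cyclic cover of the $t$-line of degree $d-1$, totally ramified at the points of $\mu_d\setminus\{1\}$. Its genus is $(d-2)(d-3)/2\ge2$, and $d$ is composite. So $d\ge6$.

Suppose that it has a smooth model over a finite extension. The cyclic group acts on this model, and the quotient is a smooth model of the $t$-line. The order of the group is prime to $p$, so its fixed scheme is \'etale over the base. Hence the branch points have distinct reductions on the quotient. All cross-ratios of four distinct branch points are therefore units.

On the other hand, at least two cosets of $\mu_p$ in $\mu_d$ contain two branch points each. Indeed, every coset does if $p$ is odd, and all but one of the $d/2\ge3$ cosets do if $p=2$. Choose $\alpha\ne\alpha'$ in one such coset and $\beta\ne\beta'$ in another. Distinct roots of unity in the same coset differ by an element of valuation $1/(p-1)$. Those in different cosets differ by an element of smaller valuation. So the cross-ratio
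\[
\frac{(\alpha-\alpha')(\beta-\beta')}{(\alpha-\beta)(\alpha'-\beta')}
\]
has positive valuation, which is a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{good}
Let $d,n\ge2$, let $p$ be a prime dividing $d$, and assume that the dynatomic curve $X_1(n)$ of $z^d+c$ has genus at least $2$. Then $X_1(n)$ has potentially good reduction at $p$ if and only if $d=p$, $n$ is prime, and $p$ is a primitive root modulo $n$. In that case it has good reduction over $\Qp(p^{1/(p-1)})$, with special fiber $D_{a_n}$.
\end{theorem}

\begin{proof}
Propositions \ref{big} and \ref{two} exclude $d>p$. For $d=p$, Proposition \ref{wild} excludes $p\mid n$. The remaining case is Theorem \ref{main} together with Corollary \ref{cor}.2.
\end{proof}

\end{document}
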